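\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Noncoercive sums of squares]{Noncoercive sums of squares: the exact range and the forced complex zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Positive definite sums of squares of degree $2d$ in $n$ variables, whose summands have a common complex zero in every representation, are shown to exist if and only if $(n-2)(d-1)>2$. In large degree the set of forced zeros can be any conjugation invariant variety of codimension at least two without real points. It can be a hypersurface if and only if $n\geq4$.
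\end{abstract}
\maketitle

\section{Introduction}

Let $R_d$ be the space of real forms of degree $d\geq1$ in $n$ variables, and let $\Sigma_{n,2d}\subset R_{2d}$ be the cone of \textit{sums of squares} ($sos$). A \textit{representation} of $f\in\Sigma_{n,2d}$ is a vector $s=(s_1,\ldots,s_r)$ of forms in $R_d$ with $f=s\cdot s=\sum s_j^2$. Write $V(s)$ for the set of common zeros of the $s_j$ in complex projective space $\PP^{n-1}$. The form $f$ is \textit{positive definite} ($pd$) exactly when $V(s)$ has no real point. Following Verchota \cite{Ver07}, $f$ is called \textit{coercive} if $V(s)=\emptyset$ for some representation, and \textit{noncoercive} otherwise. The terms come from a theorem of Aronszajn and Smith \cite{Agm65}, by which $V(s)=\emptyset$ is the condition for $\sum\int_\Omega|s_j(\partial)u|^2dx$ to satisfy a coercive estimate on a bounded regular domain.

\begin{defn}
The set of \emph{forced zeros} of an $sos$ $f$ is $Z(f)=\bigcap V(s)$, the intersection being taken over all representations $s$ of $f$.
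\end{defn}

Finitely many representations suffice in this intersection, and their average is a representation with $V(s)=Z(f)$. So $f$ is noncoercive if and only if $Z(f)\neq\emptyset$. We ask
\begin{equation}\label{question}
\mbox{\textit{For which $n$ and $d$ can a} pd sos \textit{have forced zeros, and what can they be?}}
\end{equation}

Verchota \cite{Ver07} constructed $pd$ noncoercive quartics for $n\geq6$ and sextics for $n\geq4$, with one conjugate pair of forced zeros. He observed that there are none in Hilbert's cases $n\leq2$, $d=1$ and $(n,2d)=(3,4)$, and left open $(n,2d)=(3,6)$, $(4,4)$ and $(5,4)$. Blekherman's later description of the boundaries of $\Sigma_{3,6}$ and $\Sigma_{4,4}$ \cite[Corollaries 1.3, 1.4, 2.3 and Theorem 2.7]{Ble12} implies that there are none in the first two of these. Laplagne and Valdettaro \cite{LV20} found $pd$ quartics on the boundary of $\Sigma_{n,4}$ that are sums of fewer than $n$ squares, again for $n\geq6$. To our knowledge quartics in five variables and ternary forms of degree at least eight have remained undecided. The first half of \eqref{question} has the following answer.

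\begin{thm}\label{thm1}
$\Sigma_{n,2d}$ contains a positive definite noncoercive form if and only if
$$(n-2)(d-1)>2,$$
that is, if and only if $n=3$ and $2d\geq8$, or $n=4$ and $2d\geq6$, or $n\geq5$ and $2d\geq4$.
\end{thm}

The same range has recently appeared in a different problem, as the one in which quadratic $sos$ multipliers do not suffice \cite{CP26}.

For $pd$ $f$ the set $Z(f)$ is Zariski closed, is invariant under conjugation, and has no real points. In codimension two or more nothing else restricts it.

\begin{thm}\label{thm2}
Let $n\geq3$, and let $X\subset\PP^{n-1}$ be a Zariski closed, conjugation invariant set of codimension at least $2$ with no real points. For every sufficiently large $d$ there is a positive definite $f\in\Sigma_{n,2d}$ with $Z(f)=X$.
\end{thm}

There remains codimension one, where the summands of every representation would have a common factor.

\begin{thm}\label{thm3}
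The forced zeros of a positive definite $sos$ can contain a hypersurface if and only if $n\geq4$. For $n\geq4$ and every sufficiently large $d$ there is a positive definite $f\in\Sigma_{n,2d}$ for which $Z(f)$ is a nonsingular hypersurface. When $d$ is even, $f$ can be taken to be the square of a positive definite form and to span an extreme ray of $\Sigma_{n,2d}$.
\end{thm}

\begin{cor}
The sets $Z(f)$ of positive definite ternary sums of squares are precisely the finite conjugation invariant sets of nonreal points of $\PP^2$.
\end{cor}

Theorems \ref{thm1} and \ref{thm2} rest on the case of equality in the triangle inequality attached to a Cayley--Bacharach relation. That device is Blekherman's \cite[Section 3]{Ble12}, and the use of such relations goes back to Hilbert. What is added in Section \ref{setup} is the use of several relations at once. One of them involves only real points and fixes every representation there, and the others then force it to vanish at the nonreal points.

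Theorem \ref{thm3} needs a different construction. Hilbert \cite{Hil93} proved that a nonnegative ternary form of degree $2m\geq4$ divides a nonzero sum of squares of forms of degree $2m-2$. Theorem \ref{gap} shows that in four variables this fails by a constant factor. Its proof glues, by Viro's patchworking \cite{Vir06}, many copies of one form of the kind studied by Reznick \cite{Rez89}. Patchworking was used to build nonnegative ternary forms with many zeros in \cite{BDIM19}. Lower degree bounds were obtained by perturbing isolated real points in \cite{BSV19}.

\section{An interpolation setup}\label{setup}

Let $F_1,\ldots,F_{n-1}$ be real forms of degrees $e_1,\ldots,e_{n-1}$ with exactly $\prod e_j$ common zeros in $\PP^{n-1}$, so that they meet transversally. Let $\Gamma$ be the set of real common zeros and $D$ the set of nonreal ones. Put
$$k=e_1+\cdots+e_{n-1}-n-d.$$
Evaluate forms in a real affine chart containing $\Gamma\cup D$, and let $J$ be the Jacobian determinant of the $F_j$ there. The Euler--Jacobi formula \cite[Chapter 5]{GH78} and the Cayley--Bacharach theorem \cite{EGH96} say that a function $\phi$ on $\Gamma\cup D$ is the restriction of a complex form of degree $d$ if and only if
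\begin{equation}\label{CB}
\sum_{x\in\Gamma\cup D}\frac{\mu(x)\phi(x)}{J(x)}=0\qquad\mbox{for all }\mu\in R_k.
\end{equation}
The form can be taken real when $\phi$ commutes with conjugation.

Assume in this section that $D$ imposes independent conditions on complex forms of degree $k$, and that $\lambda\in R_k$ vanishes on $D$ and at no point of $\Gamma$.

\begin{defn}
A form $q\in R_d$ is \emph{taut} if it vanishes on $D$, and $\lambda q/J$ is negative at one point of $\Gamma$ and positive at all the others.
\end{defn}

\begin{prop}\label{taut}
{\rm(a)} If $q$ is taut and a vector $s$ of forms in $R_d$ satisfies $s\cdot s=q^2$ on $\Gamma$, then $s$ vanishes on $D$.

{\rm(b)} Suppose there is a point $o\in\Gamma$ such that the only $\mu\in R_k$ with $\mu(o)=0$ and $\lambda\mu\geq0$ on $\Gamma$ is $\mu=0$. Then a taut form exists.

{\rm(c)} If $q$ is taut and all $e_j\leq d$, then $f=q^2+\sum_jF_j^2\,(x\cdot x)^{d-e_j}$ is a $pd$ $sos$ with $Z(f)=D$.
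\end{prop}

\begin{proof}
(a) For $x\in\Gamma$ put $b_x=\lambda(x)q(x)/J(x)$, and let $\theta_x$ be the real unit vector $s(x)/q(x)$. Taking $\mu=\lambda$ in \eqref{CB} gives $\sum b_x=0$ and $\sum b_x\theta_x=0$. So one of the $\theta_x$ is a convex combination of the others with positive weights. By strict convexity of the ball they are all equal, say to $\theta$. Then $s-q\theta$ vanishes on $\Gamma$, and \eqref{CB} becomes $\sum_{x\in D}\mu(x)s(x)/J(x)=0$ for all $\mu$. Since $D$ imposes independent conditions, $s=0$ on $D$.

(b) The vectors $(\mu(x)/\lambda(x))_{x\in\Gamma\setminus\{o\}}$ with $\mu(o)=0$ form a subspace that meets the nonnegative orthant only at the origin. It is therefore orthogonal to a vector $(b_x)$ with positive entries. With $b_o=-\sum_{x\neq o}b_x$ we get $\sum_\Gamma b_x\mu(x)/\lambda(x)=0$ for all $\mu\in R_k$. Hence the function equal to $b_xJ(x)/\lambda(x)$ on $\Gamma$ and to $0$ on $D$ satisfies \eqref{CB}.

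(c) The evident representation of $f$ has zero set $D$, and (a) applies to every other.
\end{proof}

\section{Three noncoercive examples}\label{examples}

The variables are now $x_0,\ldots,x_{n-1}$, and forms are written with $x_0=1$. In each example $k=1$, $\lambda=x_0$, and $D$ consists of the two points $(0,1,\pm i,0,\ldots,0)$. The hypothesis of Proposition \ref{taut}(b) then says that \textit{some point $o$ of $\Gamma$ is interior to the convex hull of $\Gamma$ in $\R^{n-1}$}.

\begin{example}[$n=3$, $d\geq4$]\label{ternary}
With $r^2=x_1^2+x_2^2$ let
$$F_1=G=(r^2-1)(r^2-9)+x_1^3-3x_1x_2^2,\qquad F_2=p_0=(r^2-9)L_1\cdots L_{d-2}.$$
The $L_j$ are distinct real lines through the origin, none a factor of $x_1^3-3x_1x_2^2$. The circle $r^2=9$ meets $V(G)$ in $D$ and in the vertices of a regular hexagon. On $L_j$, parametrized by signed distance $t$ from the origin, $G=(t^2-1)(t^2-9)+\gamma t^3$ with $0<|\gamma|\leq1$. This is positive at $0$ and negative at $\pm2$. So it has four real roots, two of them in $(-2,2)$ and none equal to $\pm3$. This accounts for $4d$ distinct points. The hexagon contains the disc of radius $2$, so $o$ exists.
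\end{example}

\begin{example}[$n=4$, $d=3$]
This case is already in \cite{Ver07}. For small $\epsilon>0$ let
$$A=x_1^2+x_2^2+x_3^2-1,\qquad A'=A+\epsilon(x_1+x_2+4x_2x_3),$$
and let $L,L'$ be small generic translates of two generic real planes through the origin. Take $F_1=x_1x_3$, $F_2=AL$, $F_3=A'L'$. On $x_3=0$ the conics $A$ and $A'$ meet in $D$ and two real points. On $x_1=0$ they meet in four real points, among them $(0,0,\pm1)$. On each of the two planes the pairs $(A,L')$, $(L,A')$, $(L,L')$ contribute $2+2+1$ real points. This makes $18$ distinct points. The point $o$ where $L=L'=x_3=0$ is the crossing of the diagonals of a quadrilateral in $x_3=0$ with vertices in $\Gamma$. As $\Gamma$ has points on both sides of that plane, $o$ is interior.
\end{example}

\begin{example}[$n=5$, $d=2$]
For large $M$ take $F_3=x_1x_3$, $F_4=x_2x_4$ and
\begin{align*}
F_1&=x_1^2+x_2^2+x_3^2+x_4^2+7x_3x_4-1,\\
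F_2&=x_1+x_2+(x_3-x_4)(x_3+x_4-2)+M(x_1x_4+x_2x_3).
\end{align*}
The set $V(F_3,F_4)$ consists of four coordinate planes, and $F_1,F_2$ have no common zero on a coordinate axis. In the $(x_1,x_2)$-plane they meet in $D$ and two real points. In each of the $(x_1,x_4)$- and $(x_2,x_3)$-planes they meet in four real points, close to the points $\pm1$ of the two axes. In the $(x_3,x_4)$-plane they meet in $\pm(\frac13,\frac13)$ and in the two real points with $x_3+x_4=2$, $x_3x_4=-\frac35$. This makes $16$ distinct points. The point $o=(0,0,\frac13,\frac13)$ lies inside the triangle formed by the other three points of its plane. So an affine function that vanishes at $o$ and is nonnegative on $\Gamma$ has the shape $\alpha x_1+\beta x_2$. The points in the $(x_1,x_4)$-plane give $\alpha=0$, and those in the $(x_2,x_3)$-plane give $\beta=0$. Thus $o$ is interior.
\end{example}

\section{Proof of Theorem \ref{thm1}}

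Proposition \ref{taut} and the three examples give $pd$ noncoercive forms for $n=3$, $d\geq4$ and for $(n,d)=(4,3)$ and $(5,2)$. As noted in \cite{Ver07}, adding the $2d$th power of a new variable preserves both properties, since setting that variable to zero turns a representation of the sum into one of the original form. This covers every pair with $(n-2)(d-1)>2$.

The converse is essentially in \cite{Ble12}. We go through the argument, because the following version of its key step also settles the ternary case of Theorem \ref{thm3}.

\begin{lem}\label{signature}
Let $n=3$ or $(n,d)=(4,2)$. Suppose $p_1,\ldots,p_{n-1}\in R_d$ have finitely many common zeros, none of them real. A linear functional $\ell$ on $R_{2d}$ that is nonnegative on squares and vanishes on each $p_jR_d$ is zero.
\end{lem}

\begin{proof}
Choose a real linear form $l$ vanishing at none of the common zeros. Then $p_1,\ldots,p_{n-1},l$ is a regular sequence. Filter the finite dimensional algebra $\mathcal A=\R[x]/(p,l-1)$ by degree. Its $j$th piece is the degree $j$ part of $\R[x]/(p)$, and its associated graded algebra is $\mathcal B=\R[x]/(p,l)$.

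Suppose $\ell\neq0$ and extend it to $\mathcal A$. Let $\mathcal A'\neq0$ be the quotient of $\mathcal A$ by the kernel of the bilinear form $\ell(ab)$, which is an ideal. All residue fields of $\mathcal A'$ are $\C$, so $-1$ is a square in $\mathcal A'$ by Hensel's lemma. The nondegenerate form $\ell(ab)$ on $\mathcal A'$ is therefore equivalent to its negative. It is semidefinite on the image of $R_d$, so that image has at most half the dimension of $\mathcal A'$. If $\beta_j$ is the Hilbert function of the associated graded algebra of $\mathcal A'$, a quotient of $\mathcal B$, this says
\begin{equation}\label{half}
\sum_{j\leq d}\beta_j\leq\sum_{j>d}\beta_j.
\end{equation}
As $\beta_0=1$ the right side is positive, and so $\beta_0,\ldots,\beta_d$ are all positive.

For $(n,d)=(4,2)$ the Hilbert function of $\mathcal B$ is $1,3,3,1$, and \eqref{half} is impossible. For $n=3$ it is $1,2,\ldots,d,\ldots,2,1$, so $\beta_{2d-2-i}\leq i+1$ for $i<d$. By Macaulay's bound either $\beta_i=i+1$ or $\beta$ is nonincreasing from $i$ on. In both cases $\beta_{2d-2-i}\leq\beta_i$. The right side of \eqref{half} is then at most $\sum_{i\leq d-3}\beta_i$, again a contradiction.
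\end{proof}

A form in the interior of $\Sigma_{n,2d}$ is coercive, since a small multiple of $\sum x_j^{2d}$ can be split off. Let $f$ be $pd$ and on the boundary. Then $\ell(f)=0$ for some $\ell$ spanning an extreme ray of the dual cone. Every representation of $f$ has its entries in
$$U=\{p\in R_d:\ell(pR_d)=0\}.$$
Moreover $V(U)=\emptyset$ \cite[Corollary 2.3]{Ble12}. Indeed, if $z\in V(U)$ and $\ell'(g)=\operatorname{Re}g(z)$, then $\ell\pm\epsilon\ell'$ is nonnegative on squares for small $\epsilon$, so $\ell'$ is proportional to $\ell$. For real $z$ this contradicts $f(z)>0$, and for nonreal $z$ the quadratic form $\ell'(p^2)$ is indefinite.

Thus $U$ contains $n$ forms without a common zero. They generate a Gorenstein ideal with socle in degree $n(d-1)$, and $\ell\neq0$ annihilates this ideal in degree $2d$. Now assume $(n-2)(d-1)\leq2$, which is the same as $n(d-1)\leq2d$. Then equality must hold, so $(n,d)=(3,3)$ or $(4,2)$, and by Gorenstein duality the $n$ forms span $U$. If the entries of a representation of $f$ lay in a hyperplane of $U$, a basis of that hyperplane would have finitely many common zeros, none real, contrary to Lemma \ref{signature}. So the entries span $U$ and $f$ is coercive. This proves Theorem \ref{thm1}.

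\begin{prop}\label{finite}
If $f$ is a $pd$ ternary $sos$, then $Z(f)$ is finite.
\end{prop}

\begin{proof}
Write $f=h^2\sum s_j^2$ with $h$ real and the $s_j$ without common factor. Then $V(s)$ is finite, and we may assume that $h$ is not constant. The form $h^2$ is $pd$. If it were on the boundary of its $sos$ cone, the corresponding space $U$ would contain $h$ and, since $V(U)=\emptyset$, a form prime to $h$. Lemma \ref{signature} excludes this. So $h^2$ has a representation $(h_i)$ with no common zero, and the representation $(h_is_j)$ of $f$ has zero set $V(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We may assume $X\neq\emptyset$.

\subsection*{Three variables}
Here $X$ consists of $m$ conjugate pairs, lying on real lines $L_1,\ldots,L_m$ that need not be distinct. Add generic real lines to obtain an arrangement $Y=V(F_1)$ of $e=3m+3$ distinct lines.

Let $A_j$ be a $pd$ quadratic form vanishing on the $j$th pair, and $M_j$ a generic real linear form. For small $\epsilon\neq0$ the conic $L_jM_j+\epsilon A_j$ meets $L_j$ in that pair and every other line of $Y$ in two real points. A given real point lies on it for only one $\epsilon$. Multiplying $m$ such conics by generic real linear forms gives, in every degree $\nu\geq2m$, a form that meets $Y$ in $e\nu$ distinct points, of which the nonreal ones are exactly those of $X$. Let $\lambda$ be such a form of degree $k=e-3$. Since $k\geq2m$, the set $X$ imposes independent conditions in degree $k$.

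\textit{Any $\mu\in R_k$ with $\lambda\mu\geq0$ on the real points of $Y$ is a multiple of $\lambda$.} To see this, note that $\mu$ vanishes at the real zeros of $\lambda$ on $Y$, these being simple. So $\mu=c\lambda$ on each added line, and $c$ is the same for all of them because $\lambda\neq0$ where they cross. On $L_j$ the form $\mu-c\lambda$ then has at least $(e-m)+(k-2m)>k$ zeros. Hence it vanishes on all $e$ lines, and is zero.

To each real point $x$ of $Y$ with $\lambda(x)\neq0$ attach the functional $\psi_x(\mu)=\mu(x)/\lambda(x)$. These lie in the affine space $\{\psi\in R_k^*:\psi(\lambda)=1\}$. By the last paragraph no half-space contains them all, so their convex hull is the whole affine space. Choose $o$ and finitely many other points $x$ with $\psi_o$ interior to the convex hull of the $\psi_x$. This property survives small movements of the points. For large $d$ let $F_2$ be a product of degree $d$ as above, with linear factors meeting $Y$ close to each chosen point. Proposition \ref{taut}(b) and (c) now apply with $D=X$.

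\subsection*{Four or more variables}
Let $Y=V(G)$, $p_0$ and $D$ be as in Example \ref{ternary}, and let $q_0$ be taut. The line $x_0=0$ meets the reduced quartic $Y$ only in $D$, where $Y$ is smooth and tangent to it. We shall attach copies of $Y$ to $X$, enough of them to force all of $X$, and placed so that their union with $X$ is cut out in degree $d$.

\textit{Step 1. One copy on each component.} Let $X_1,\ldots,X_r$ be the irreducible components of $X$ up to conjugation. Choose $z_j\in X_j$, smooth on $X$, whose projective tangent space does not contain $\bar z_j$. This is possible because the pairs $(z,\bar z)$ are Zariski dense in $X_j\times\overline{X}_j$. If there were no such point, $\overline{X}_j$ would lie in, hence equal, the tangent space at a general point of $X_j$. Then $X_j$ would be a real linear space and would have real points.

Represent $z_j$ by a vector, choose $w_j\in\R^n$ generic, and put
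$$\varphi_j(x)=x_0w_j+x_1\operatorname{Re}z_j+x_2\operatorname{Im}z_j.$$
Each point of $Y\setminus D$ is moved freely by $w_j$, so $\varphi_j(Y\setminus D)$ avoids any given closed set of codimension two. As $n\geq4$, the curves $\varphi_j(Y)$ are thus disjoint and meet $X$ only in $z_j,\bar z_j$. These intersections are reduced, because the tangent line of the curve there joins $z_j$ to $\bar z_j$. By Serre's vanishing theorem for the fixed set $X\cup\bigcup\varphi_j(Y)$, for large $d$ there are $p,q\in R_d$ vanishing on $X$ with $p\circ\varphi_j\equiv p_0$ and $q\circ\varphi_j\equiv q_0$ modulo $G$, for all $j$.

Let $\varphi$ be a real linear map close to some $\varphi_j$, with $\varphi(0,1,i)\in X$; how close may depend on $d$. Then $p\circ\varphi$ and $q\circ\varphi$ vanish on $D$. Simple real intersections stay real and strict signs persist, so $q\circ\varphi$ is taut for the pair $G$, $p\circ\varphi$. Consequently
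\begin{equation}\label{forcing}
\parbox{4.2in}{\textit{$p$ and $q$ have no common zero on $\varphi(Y)\setminus X$, and every vector $s$ of forms in $R_d$ with $s\cdot s=p^2+q^2$ on $\varphi(Y)$ vanishes at $\varphi(0,1,i)$.}}
\end{equation}

\textit{Step 2. Families of copies.} Fix $j$, and let $X_j$ have dimension $k\leq n-3$ and degree $\delta$. Choose a real linear map $\pi=(\pi_0,\ldots,\pi_k)$ with $\pi z_j=(1,0,\ldots,0)$, whose kernel is generic among those containing $\operatorname{Im}z_j$. That kernel misses $X_j$ and its tangent space at $z_j$. So $\pi:X_j\to\PP^k$ is finite, and it has a local inverse $z(u)$ near $z_j$ with $\pi z(u)=(1,u)$. Let $B\subset\PP^{2n-1}$ be the set of $(z,z')$ with $z$ and $z'$ in the cones over $X_j$ and $\overline X_j$ and $\pi z=\pi z'$. It is finite over $\PP^k$. For a linear map $W:\C^{k+1}\to\C^n$ define
$$\Phi_W((z,z'),x)=x_0W\pi z+x_1\frac{z+z'}{2}+x_2\frac{z-z'}{2i}.$$

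For $x\in D$ this is a multiple of $z$ or $z'$, while for $x\in Y\setminus D$ it is a surjective affine function of $W$. Since $\dim(B\times Y)=k+1\leq n-2$, two things follow. First, for generic $W$ it never vanishes on $B\times Y$. Being a linear projection of a Segre embedding, $\Phi_W:B\times Y\to\PP^{n-1}$ is then a finite morphism; call its image $S_W$. Second, for $y\notin X$ the condition $y\in S_W$ has positive codimension in $W$. So \textit{no point outside $X$ lies on $n$ generic sets $S_W$}.

By the degree of a closed set we mean the sum of the degrees of its components. A closed set of degree $\nu$ is cut out by forms of degree $\nu$. By B\'ezout's inequality there is a constant $C$, independent of $W$ and $d$, such that $\deg S_W\leq C$ and
\begin{equation}\label{degree}
\deg\Phi_W\big((B\cap V(\rho))\times Y\big)\leq C\deg\rho
\end{equation}
for every nonconstant form $\rho$.

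For real $u$ put $b(u)=(z(u),\overline{z(u)})\in B$. Fix a real $W_0$ with $W_0(1,0,\ldots,0)=w_j$. When $u$ is real and near $0$, and $W$ is real and near $W_0$, the map $\varphi=\Phi_W(b(u),\cdot)$ satisfies \eqref{forcing}, and $\varphi(0,1,i)=z(u)$.

\textit{Step 3. A grid of copies.} Let $K$ be a large integer independent of $d$, and let $a=\lceil(\delta d+1)/K\rceil$. Choose a set $A$ of $Ka$ real numbers near $0$ and split it into $K$ sets of size $a$. This splits the grid $A^k$ into $K^k$ boxes. Give each box its own generic real $W$ near $W_0$, and form the curves $\Phi_W(b(u),Y)$ for $u$ in the box. Let $E$ be the union of these curves over all boxes and all $j$. We claim that \textit{for $y\notin X\cup E$ some form of degree $d$ vanishes on $X\cup E$ and not at $y$}.

Consider one box $A_1\times\cdots\times A_k$. If $y\notin S_W$, a form of degree at most $C$ separates $y$ from the curves of the box. Otherwise there are finitely many $b'\in B$ with $y\in\Phi_W(b',Y)$, and none is a point $b(u)$ of the box. If $\pi(b')$ is not in the box, one of the forms $\prod_{\alpha\in A_i}(\pi_i-\alpha\pi_0)$ is nonzero at $b'$. If it is the point $u'$ of the box, use instead
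$$\prod_{i=1}^k\ \prod_{\alpha\in A_i\setminus\{u_i'\}}(\pi_i-\alpha\pi_0)$$
times a linear form vanishing at $b(u')$ and not at $b'$. Raising these forms to a common degree and combining them generically gives a form $\rho$ of degree $ka+1$ that vanishes at every $b(u)$ of the box and at no $b'$. By \eqref{degree}, a form of degree at most $C(ka+1)$ separates $y$ from the curves of the box.

For each $j$ the second case occurs for fewer than $n$ boxes. Multiply all the separating forms, together with one for $X$. The degree of the product is at most
$$\deg X+\sum_j\big(CK^k+nC(ka+1)\big),$$
which is less than $d$ if first $K$ and then $d$ is large. This proves the claim.

Let $g_1,g_2,\ldots$ be a basis of the forms in $R_d$ that vanish on $X\cup E$, and put $f=p^2+q^2+\sum g_i^2$. By the claim and \eqref{forcing} this representation has zero set $X$. So $f$ is $pd$ and $Z(f)\subset X$. Also by \eqref{forcing}, an entry of any representation of $f$ vanishes at $z(u)$ for all $u\in A^k$. If it did not vanish on $X_j$, its zeros on $X_j$ would project into a hypersurface of $\PP^k$ of degree at most $\delta d$. No such hypersurface contains a grid of side $Ka>\delta d$. Therefore $Z(f)=X$, and Theorem \ref{thm2} is proved.

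\section{A $14$th order example}

Let $c=(1,1,2,3)$, let $e_0,\ldots,e_3$ be the unit vectors of $\Z^4$, and put
$$H=\xi_0^{14}+\xi_1^{14}+2\xi_2^{14}+3\xi_3^{14}-7\xi^{2c}.$$
This form is nonnegative by the arithmetic-geometric mean inequality, and it vanishes at $(1,1,1,1)$. Let $L$ be the lattice of those $v\in\Z^4$ with coordinate sum zero that are congruent modulo $7$ to a multiple of $c$. It has index $49$ among the integer vectors of sum zero. Call a vector of polynomials in $\xi$ \textit{pure} if all exponents of all its entries lie in one coset of $L$. The entries are then forms of one degree. Note that $H$ is pure.

\begin{prop}\label{local}
If $s$ is a real pure vector of degree at most $14$ and $H$ divides $s\cdot s$, then $H$ divides $s$.
\end{prop}

\begin{proof}
Average the identity $s\cdot s=gH$ over the sign changes of the variables. This replaces each entry by its parity components. So we may assume that $g$ is even in each variable, and that the exponents within one entry are congruent modulo $2$. Since the index of $L$ is odd, they differ by elements of $2L$. Every entry vanishes at $(1,1,1,1)$. Hence every exponent $b$ of $s$ has a \textit{partner}, meaning a vector $b+2v\geq0$ with $0\neq v\in L$.

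Write $v=v^+-v^-$ with nonnegative parts of disjoint support. A partner requires $2v^-\leq b$, so $v^\pm$ have sum at most $7$. The residues of $c,2c,3c$ are $(1,1,2,3)$, $(2,2,4,6)$, $(3,3,6,2)$. From these one reads off all possibilities for $\{v^+,v^-\}$. Up to exchange of the first two coordinates, and with commas omitted inside vectors, they are
\begin{equation}\label{list}
\begin{gathered}
\{1120,0004\},\quad\{1103,0050\},\quad\{1023,0600\},\quad\{2200,0031\},\\
\{2040,0501\},\quad\{3300,0015\},\quad\{3002,0410\},\quad\{7e_i,7e_j\}.
\end{gathered}
\end{equation}
Let $a\geq0$ have sum at most $7$ and be none of the $7e_j$. Denote by $(P_i)$ the condition that $a+7e_i$ has a partner. By \eqref{list},
\begin{align*}
(P_0)\quad&a_0\geq5,\ \mbox{ or }a_1\geq4,\ \mbox{ or }a_3\geq4,\ \mbox{ or }(a_0\geq3,\,a_3\geq2),\\
&\mbox{or }(a_0\geq1,\,a_2\geq2),\ \mbox{ or }(a_1\geq2,\,a_2\geq4);\\
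(P_2)\quad&a_2\geq3,\ \mbox{ or }a_3\geq2,\ \mbox{ or }\min(a_0,a_1)\geq2,\ \mbox{ or }(a_2\geq1,\,\max(a_0,a_1)\geq4);
\end{align*}
and $(P_1)$ is $(P_0)$ with $a_0$ and $a_1$ exchanged.

If the coset of $s$ is that of $H$, first subtract multiples of $H$ from the entries containing $\xi_2^{14}$ so as to remove that monomial. The exponent $7e_0+7e_2$ has no partner, so on the line $\xi_1=\xi_3=0$ we have $s=\theta\xi_0^{14}$ with $\theta$ a constant vector. There $s\cdot s$ is divisible by $\xi_0^{14}+2\xi_2^{14}$, whence $\theta=0$. In the same way $\xi_1^{14}$ does not occur in $s$.

It now suffices to show that $g=0$. Suppose not, and let $T$ be the set of $a$ for which $\xi^{2a}$ occurs in $g$. It lies in one coset of $L$, and its points have a common sum, at most $7$. Comparing Newton polytopes, the convex hull of the exponents of $s$ is
\begin{equation}\label{newton}
\operatorname{conv}T+\operatorname{conv}\{7e_0,\ldots,7e_3\}.
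\end{equation}
If $T$ contains some $7e_j$, then $s$ has the coset of $H$, and $T\subset\{7e_3,c\}$ by the last paragraph. So in all cases no two points of $T$ are congruent modulo $7$, and each coordinate separates the points of $T$. After dividing $s$ by a monomial, there is for each $j$ exactly one point $a^{(j)}\in T$ with $j$th coordinate zero, and $T$ contains no $7e_j$. For $i\neq j$ the point $a^{(j)}+7e_i$ is a vertex of \eqref{newton}, hence an exponent of $s$. Therefore
$$\mbox{\textit{$a^{(j)}$ satisfies $(P_i)$ for all $i\neq j$.}}$$
Each $a^{(j)}$ is obtained from any other by adding a multiple of $c$ and reducing modulo $7$.

Put $p=a^{(2)}$, and assume by symmetry that $p_0\geq p_1$. Conditions $(P_1)$ and $(P_0)$ give
\begin{equation}\label{pcond}
(p_0\geq4\mbox{ or }p_3\geq4)\qquad\mbox{and}\qquad(p_0\geq5\mbox{ or }p_3\geq2).
\end{equation}

\textit{Case $p_1\geq2$.} Then \eqref{pcond} forces $p=(5,2,0,0)$, and $a^{(0)}=(0,4,4,6)$ has too large a sum.

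\textit{Case $p_1=1$.} Here $a^{(1)}\equiv(p_0-1,0,5,p_3-3)$, whose sum is at most $7$ only if $p_3\geq3$. By \eqref{pcond}, $p_3\geq4$, and so $p_0\leq2$. If $p_0=2$, then $a^{(0)}=(0,6,3,5)$ is too large. If $p_0=1$, then $a^{(1)}$ is $(0,0,5,1)$ or $(0,0,5,2)$, and violates $(P_0)$.

\textit{Case $p_1=0$.} Now $p=a^{(1)}$ satisfies $(P_2)$, so $p_3\geq2$. We have $a^{(3)}\equiv(p_0+2p_3,2p_3,4p_3,0)$. For $p_3=3,5,6$ its two middle coordinates already add to more than $7$. For $p_3=2$ it is $(1,4,1,0)$ or $(2,4,1,0)$ by \eqref{pcond}, and violates $(P_1)$. For $p_3=4$ it is $(p_0+1,1,2,0)$, and $(P_2)$ gives $p_0=3$.

Only $p=(3,0,0,4)$ is left, and then $r=a^{(0)}=(0,4,1,2)$. Let $\alpha\neq0$ be the coefficient of $\xi^{2r}$ in $g$, and put
$$b=r+7e_3=(0,4,1,9),\qquad b'=r+c=(1,5,3,5),\qquad b''=(2,6,5,1).$$
The coefficients of $\xi^{2b}$ and $\xi^{2b'}$ in $gH$ are $3\alpha$ and $-7\alpha$. On the other hand, \eqref{list} shows the following. The only partner of $b$ is $b''$, and $b'$ has none. No nonzero $v\in L$ has $b\pm v\geq0$, and the only nonnegative pair $b'\pm v$ with $0\neq v\in L$ is $\{b,b''\}$. So if $\theta$ is the coefficient vector of $\xi^b$ in $s$, that of $\xi^{b''}$ is $-\theta$, and the same two coefficients of $s\cdot s$ are $\theta\cdot\theta$ and $-2\theta\cdot\theta$. Hence $7\alpha=6\alpha$, a contradiction.
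\end{proof}

\begin{cor}\label{count}
Let $s$ be a real pure vector of any degree such that $H$ divides $s\cdot s$ but not $s$. For generic real vectors $\beta$ and $\gamma$ the system
$$H=\sum\gamma_i\xi_i^7=\beta\cdot s=0$$
has at least $14\cdot7\cdot15$ isolated solutions in $\PP^3$ with all coordinates nonzero, counted with multiplicity.
\end{cor}

\begin{proof}
If the restriction of $s$ to $\xi_j=0$ is divisible by that of $H$, with quotient $s'$, replace $s$ by $(s-Hs')/\xi_j$. This lowers the degree, and preserves the hypotheses and the solutions in question. So assume that no such step is possible. The degree of $s$ is at least $15$ by Proposition \ref{local}. On each coordinate plane $H$ defines a Fermat curve, which is irreducible. A generic $\beta\cdot s$ has finitely many zeros on it, and a generic $\sum\gamma_i\xi_i^7$ avoids them. The solution set thus misses the coordinate planes. In particular it is finite, and B\'ezout's theorem counts it.
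\end{proof}

\section{Proof of Theorem \ref{thm3}}

For $n\leq3$ no hypersurface is forced, by Theorem \ref{thm1} and Proposition \ref{finite}. The remaining assertions are consequences of the next theorem.

\begin{thm}\label{gap}
There is a constant $C$ with the following property. For all $n\geq4$ and $m\geq1$ there is a nonsingular $pd$ form $h$ of degree $2m$ in $n$ variables such that, if $s$ is a vector of real forms of degree $e\leq\frac{15}{7}m-C$ and $h$ divides $s\cdot s$, then $h$ divides $s$.
\end{thm}

Indeed, for large $m$ this covers $e=2m$ and $e=2m+1$. Every representation of $h^2$ then consists of constant multiples of $h$. So $h^2$ spans an extreme ray and $Z(h^2)=V(h)$. Likewise $Z(h^2\,x\cdot x)=V(h)$, which takes care of odd $d$.

\begin{proof}
Let $n=4$ until the last step, and dehomogenize to polynomials in $x_1,x_2,x_3$.

\textit{Step 1. A triangulation.} Let $\Lambda=\Z^3$. The planes on which some $u_i$ or some $u_i-u_j$ is an integer cut $\R^3$ into tetrahedra with vertices in $\Lambda$, six to a cube. Interpolate linearly on each tetrahedron the values of $\sum u_i^2+\sum_{i<j}(u_i-u_j)^2$ on $\Lambda$. The result is a convex function $\omega$ whose domains of linearity are exactly the tetrahedra.

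Enlarge $\Lambda$ to $M=\Lambda+\Z\cdot\frac17(1,2,4)$. The six new points in the unit cube are the cyclic shifts of $\frac17(1,2,4)$ and $\frac17(6,5,3)$. So each tetrahedron $\sigma$ contains exactly one new point $c_\sigma$, and for a suitable order of the vertices its barycentric coordinates are $c/7$.

From now on points of $M$ are written in a basis of $M$ and serve as exponents. Let $\Delta$ be the simplex of exponents of polynomials of degree at most $m$. Each tetrahedron has seven times the volume of a unit simplex of $M$. Hence the number of tetrahedra contained in $\Delta$ is
\begin{equation}\label{number}
N_m=m^3/7-O(m^2).
\end{equation}

\textit{Step 2. The form.} For small $t>0$ put $y_u=t^{\omega(u)}x^u$. Let $\kappa=7\cdot2^{-2/7}3^{-3/7}$ and
$$h_t=\sum_{v\in\Lambda\cap\Delta}y_v^2-(1-t^\delta)\,\kappa\sum_{\sigma\subset\Delta}y_{c_\sigma}^2+t^N(1+x_1^{2m}+x_2^{2m}+x_3^{2m}),$$
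where $\delta>0$ is a small rational number and $N$ a large integer.

Lift the points of $\Lambda\cap\Delta$ to the graph of $\omega$. Distinct tetrahedra $\sigma,\sigma'\subset\Delta$ give distinct lower facets of the convex hull of the lifted points. So the midpoint of the lifts of $c_\sigma$ and $c_{\sigma'}$ lies strictly above the lower hull. For real $x$ with nonzero coordinates, and $\mu=\max_v y_v^2$, this gives $y_{c_\sigma}^2y_{c_{\sigma'}}^2\leq t^{4\delta}\mu^2$ when $\delta$ is small. Thus $y_{c_\sigma}^2\leq t^{2\delta}\mu$ for all $\sigma$ with at most one exception. For the exception, $\kappa y_{c_\sigma}^2\leq\sum_vy_v^2$ by the arithmetic-geometric mean inequality. The first two terms of $h_t$ therefore add to at least $(t^\delta-\kappa N_mt^{2\delta})\mu\geq0$, and the homogenization of $h_t$ in degree $2m$ is $pd$ for small $t$.

A pencil containing the Fermat form has only finitely many singular members. Applying this over the field of Puiseux series, $N$ can be chosen so that $h_t$ defines a nonsingular, hence irreducible, surface in $\PP^3$ for all small $t$.

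Let $\omega(u)=\alpha_\sigma\cdot u+\eta_\sigma$ on $\sigma\subset\Delta$. By \textit{rescaling at $\sigma$} we mean substituting $t^{-\alpha_{\sigma,i}}x_i$ for $x_i$. After rescaling, $t^{-2\eta_\sigma}h_t$ tends as $t\to0$ to
$$h_\sigma=\sum_{v\in\Lambda\cap\sigma}x^{2v}-\kappa x^{2c_\sigma}.$$
Seven times the barycentric coordinates of $\sigma$ identify $M$ with $c+L$. The resulting monomial substitution is a $49$-sheeted covering of $(\C^*)^3$ by the torus of $\PP^3$. Up to monomial factors and a positive scaling of $\xi_2$ and $\xi_3$, it turns $h_\sigma$ into $H$ and vectors of Laurent polynomials into pure vectors.

\textit{Step 3. Limits of a relation.} Fix $e$. Suppose that for all small $t>0$ there is a real vector $s_t$ of degree at most $e$, not divisible by $h_t$, with $s_t\cdot s_t=g_th_t$. The number of entries may be bounded by $\dim R_e$. By semialgebraic choice \cite{BCR98} the coefficients of $s_t$ and $g_t$ can be taken to be convergent Puiseux series. After $t$ is replaced by a power of itself, all coefficients are meromorphic at $t=0$.

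Rescale at $\sigma$, and divide $h_t$ and $s_t$ by powers of $t$ so that they have finite nonzero limits. If the limit of $s_t$ is $h_\sigma s'$ for a vector $s'$ of Laurent polynomials, replace $s_t$ by $s_t-h_ts'$, divide by a power of $t$, and repeat. This process stops. Otherwise the entries of the original vector would lie in the ideal $(h_t,t^j)$ for every $j$. Take a smooth point $x$ of $h_\sigma=0$ in $(\C^*)^3$. Near $(x,0)$ the equation $h_t=0$ defines a complex manifold on which $t$ is a coordinate, and $s_t$ would vanish there to infinite order in $t$, hence identically. By irreducibility $h_t$ would divide $s_t$.

When the process stops, the limit is a real vector $s_\sigma$ not divisible by $h_\sigma$. Every step preserves the divisibility of $s_t\cdot s_t$ by $h_t$. The quotient has no pole at $t=0$ because $h_\sigma\neq0$, and so $h_\sigma$ divides $s_\sigma\cdot s_\sigma$.

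\textit{Step 4. Counting zeros.} For generic real $\beta$ and $\gamma$ consider the system
\begin{equation}\label{system}
h_t=\sum_{v\in\Lambda\cap\Delta}\gamma_vy_v=\beta\cdot s_t=0
\end{equation}
on $(\C^*)^3$. The modifications of Step 3 do not change its ideal for $t\neq0$. After rescaling at $\sigma$ it therefore tends to the system
$$h_\sigma=\sum_{v\in\Lambda\cap\sigma}\gamma_vx^v=\beta\cdot s_\sigma=0.$$
By Corollary \ref{count} this has at least $14\cdot7\cdot15/49=30$ isolated solutions, counted with multiplicity. Isolated solutions persist under small holomorphic perturbation, with the same total multiplicity \cite[Chapter 5]{GH78}. So for small $t$ each $\sigma$ accounts for $30$ isolated solutions of \eqref{system}, at which $\log|x_i|=-\alpha_{\sigma,i}\log t+O(1)$. The gradients $\alpha_\sigma$ are distinct, so different tetrahedra give different solutions. B\'ezout's inequality yields
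$$30N_m\leq2m\cdot m\cdot e.$$
By \eqref{number}, $e>\frac{15}{7}m-C$ for an absolute constant $C$. Taking for $e$ the largest integer that violates this inequality shows that some $h_t$ has the required property.

\textit{Step 5. More variables.} For fixed $e$ the property is open in $h$. For suppose $h_\nu\to h$, where $h_\nu$ divides $s_\nu\cdot s_\nu$ and not $s_\nu$. Subtract multiples of $h_\nu$ to make the entries of $s_\nu$ orthogonal to $h_\nu R_{e-2m}$, and normalize $s_\nu$ to length one. A limit point $s$ is nonzero, has entries orthogonal to $hR_{e-2m}$, and has $s\cdot s$ divisible by $h$.

Now let $h$ be the quaternary form found above, in variables $x_1,\ldots,x_4$, and put $\tilde h=h+x_5^{2m}+\cdots+x_n^{2m}$. This is $pd$ and nonsingular. Suppose $\tilde h$ divides $s\cdot s$, where $s$ has degree $e$. By openness, $\tilde h\circ A$ divides $s\circ A$ for all real linear maps $A:\R^4\to\R^n$ near the inclusion. Divisibility is a Zariski closed condition on the complex $A$ with $\tilde h\circ A\neq0$, so it holds for all of these. Hence $s$ vanishes on $V(\tilde h)$, and $\tilde h$ divides $s$.
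\end{proof}

\section{Final remark on elliptic operators}

Consider homogeneous elliptic operators of order $2d$ in $\R^n$ with real constant coefficients whose symbols are sums of squares. By Theorem \ref{thm1} and the Aronszajn--Smith theorem, all of them possess a coercive form $\sum\int_\Omega|s_j(\partial)u|^2dx$ with real $s_j$ if and only if $(n-2)(d-1)\leq2$. In particular this fails in $\R^3$ for every even order from eight on, and in $\R^5$ for order four. Each forced zero $z$ gives exponentials $e^{z\cdot x}$ on which all such forms vanish, and Theorems \ref{thm2} and \ref{thm3} describe how large that family can be. We have not determined which hypersurfaces occur in Theorem \ref{thm3}, nor the least degree in which one does.

\end{document}
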